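# Colour refinement is a universal anonymous and neutral voting rule, with sharp thresholds for the ANR impossibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia characterized the existence of anonymous, neutral and resolute (ANR) voting rules on lists and committees by a condition on integer partitions. We extend this characterization to all graded ballots and decisions, including weak orders and interval orders. We show that whenever an ANR rule exists, colour refinement gives one. For list and committee decisions it runs in near-linear time, whereas the best previous general bound was quasipolynomial. We also solve the partition condition in closed form for approval ballots and find sharp thresholds for truncated rankings.

## 1. Setting

Let $A$ be a set of $m\ge2$ alternatives and $V$ a set of $n\ge1$ voters. A *grading* is a map $x:A\to\mathbb Z$. A permutation $\sigma$ of $A$ acts by $\sigma x=x\circ\sigma^{-1}$. A *space* is a finite nonempty set of gradings closed under this action. Examples are:

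- the *$k$-committees* $\mathcal M_k$, the indicator functions of $k$-sets;
- the *$k$-lists* $\mathcal L_k$, in which $k$ alternatives get grades $k,\dots,1$ and the others get $0$;
- any finite family of weak orders, score ballots or cumulative ballots that is closed under relabelling;
- any such family of interval orders.

For the last example, recall that in an interval order the sets $D(a)=\{b:a\succ b\}$ are nested. Grade each alternative by an integer encoding how many alternatives lie below it and how many lie above it. This determines the order: $a\succ b$ exactly when $\#\{a':|D(a')|\ge|D(a)|\}$ is at most the number of alternatives above $b$.

Fix a ballot space $\mathcal E$ and a decision space $\mathcal D$. Permutations $\tau$ of $V$ and $\sigma$ of $A$ act on a profile $P\in\mathcal E^V$ by $((\tau,\sigma)P)_{\tau v}=\sigma P_v$. An *ANR rule* is a map $f:\mathcal E^V\to\mathcal D$ with $f((\tau,\sigma)P)=\sigma f(P)$ for all $\tau,\sigma,P$.

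Let $\lambda=(m_1,\dots,m_t)$ be a partition of $m$. Zero parts are ignored, and a *subsum* is the sum of a sub-multiset of the parts.

- $\lambda$ *fits* a space if some member of that space is constant on each block of a partition of $A$ with block sizes $\lambda$.
- $\lambda^c$ is obtained by splitting each $m_j$ into $\gcd(c,m_j)$ equal parts. If $\sigma$ has cycle type $\lambda$, then $\sigma^c$ has cycle type $\lambda^c$.
- A positive integer $c$ is a *coin* of $\lambda$ if $\lambda^c$ fits $\mathcal E$.
- $\lambda$ is an *obstruction* if it does not fit $\mathcal D$ and $n$ is a sum of its coins, with repetition allowed.

Thus $\lambda$ fits $\mathcal L_k$ iff it has at least $k$ ones, and fits $\mathcal M_k$ iff it has subsum $k$. For $\mathcal E=\mathcal L_{m-u}$,

$$c\text{ is a coin}\iff\text{the parts not dividing }c\text{ sum to at most }u.\tag{1}$$

For $\mathcal E=\mathcal M_\ell$, $c$ is a coin iff $\ell=\sum_j\ell_j$ for some $0\le\ell_j\le m_j$ with $m_j\mid c\ell_j$. In both cases our coins are exactly the multiples of the coins in [8], so obstructions are the partitions satisfying Xia's condition.

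Suppose $\mathcal E=\mathcal L_{m-u}$, where $0\le u\le m$ is the number of unranked alternatives, and $\mathcal D$ is $\mathcal L_k$, or $\mathcal M_k$ with $k<m$. By (1), an obstruction remains one when $u$ increases, and $(m)$ is an obstruction when $u=m$. Let $u^*(n)$ be the least $u$ admitting an obstruction, and put $u_\infty=\limsup_{n\to\infty}u^*(n)$. By Xia's theorem, recalled below, an ANR rule exists iff $u<u^*(n)$. His *at-large impossibility*, meaning that no ANR rule exists for any sufficiently large $n$, holds iff $u\ge u_\infty$.

## 2. Previous and new results

### Previous results

**Existence.** Moulin [7] settled $(\mathcal E,\mathcal D)=(\mathcal L_m,\mathcal L_1)$, and Bubboloni and Gori [5] settled $(\mathcal L_m,\mathcal L_m)$. Xia [8, Theorem 1] proved that for $\mathcal E\in\{\mathcal L_\ell,\mathcal M_\ell\}$ and $\mathcal D\in\{\mathcal L_k,\mathcal M_k\}$, an ANR rule exists iff there is no obstruction. For general spaces his criterion quantifies over all subgroups of $S_m$.

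**Computation.** Xia [8] gave a polynomial-time rule for $\mathcal L_m$ ballots. In [9] he obtained polynomial time in further special cases, such as $\mathcal L_{m-O(1)}$, and quasipolynomial time for all lists and committees, using Babai's canonical form [2]. These rules are *most equitable*: they satisfy ANR at each individual profile where this is possible. He also proved that recognizing those profiles is graph-isomorphism-complete, already for a single winner and $m^\varepsilon$ unranked alternatives.

**Explicit conditions.** Xia [8, Theorem 2] classified at-large impossibility for ballots of size *up to* $L$. For ballots of a fixed size $\ell$, [8, Theorem 5] gives sufficient conditions. They include impossibility for $n\ge m^2/2$ in these cases:

- $(\mathcal L_\ell,\mathcal L_k)$ with $m\ge8$ and $\ell\le m/2-2$;
- $(\mathcal L_\ell,\mathcal M_k)$ with $k<m$ and $\ell\le m/4-2$;
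- $(\mathcal M_k,\mathcal M_k)$ with $k\le m/2-3$.

### New results

Colour refinement divides the alternatives of a profile into an ordered sequence of *colour classes*. The *colour refinement rule* outputs a decision that is constant on each class, if there is one. Both are defined precisely in Section 3.

**Theorem 1 (main theorem).** For any spaces $\mathcal E,\mathcal D$ and any $n$, the following are equivalent.

- (a) An ANR rule exists.
- (b) There is no obstruction.
- (c) The colour refinement rule is defined at every profile and is an ANR rule.

For $\mathcal D=\mathcal L_k$ or $\mathcal M_k$, the rule takes $N(\log N)^{O(1)}$ word operations, where $N$ is $m+n$ plus the number of nonzero grades in the profile.

So no isomorphism test is needed when an ANR rule exists. By Theorem 3, this includes settings in which the profile-by-profile problem of [9] is graph-isomorphism-complete. Proposition 7 gives a version for breaking ties in scoring rules and other rules.

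**Theorem 2 (approval ballots).** Let $\mathcal E=\mathcal M_\ell$ with $1\le\ell\le m$. For $\mathcal D=\mathcal M_k$ with $1\le k<m$, an ANR rule exists iff $\ell\in\{k,m-k\}$ and either $n=1$ or

$$m\le6,\qquad \binom mk\ne5,\qquad \gcd\Big(n,\binom mk\Big)=1.$$

For $\mathcal D=\mathcal L_k$ with $k\ge2$, one exists iff $m=2$, $\ell=1$ and $n$ is odd.

For rankings we need more notation. The letter $p$ always denotes a prime, and $p_i$ is the $i$th prime. Define:

- $B(u)=\sum_{p\le u}p\lfloor u/p\rfloor$, and $B_t(u)$ as the sum of its $t$ largest terms (all terms if there are fewer);
- $w(x)$ as the largest $t\ge0$ with $p_1\cdots p_t\le x$;
- $r_g$ as the least integer $r\ge0$, $r\ne1$, such that $m-r$ is a possibly empty sum of prime divisors of $g$ (with repetition) and fewer than $k$ ones;
- $U$ as the least integer $u\ge0$ such that $r_g\le u+B_{w(n/g)}(u)$ for some divisor $g$ of $n$.

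**Theorem 3 (ranked ballots, ranked decisions).** Let $\mathcal E=\mathcal L_{m-u}$ and $\mathcal D=\mathcal L_k$, with $1\le k\le m$.

(a) For $k\ge2$, at-large impossibility holds iff $m\le B(u)+k-1$. For $k=1$, it holds iff $m\le B(u)$, $m\ne B(u)-1$ and $(m,u)\ne(6,5)$. Hence, as $M=m-k+1\to\infty$,
$$u_\infty\sim\frac{\sqrt6}{\pi}\sqrt{M\ln M}.$$

(b) For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $m,n,k$,
$$U\le u^*(n)\le(1+\varepsilon)U+C_\varepsilon.$$

(c) For $k=1$ and $m\to\infty$,
$$\max_{n\ge2}u^*(n)\sim\frac{m\ln\ln m}{\ln m}.$$

For example, $B(16)=84$, $B(17)=101$ and $B(18)=106$. With $100$ alternatives and one winner, at-large impossibility therefore holds exactly when $\ell\le82$. The previous guarantee was $\ell\le48$.

**Theorem 4 (ranked ballots, committees).** There is $c_0>0$ such that, for all large $m$ and $\mathcal D=\mathcal M_k$ with $1\le k\le m/2$,
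$$c_0\Big(\sqrt{m\ln m}+(mk/\ln m)^{1/3}\Big)\le u_\infty\le8\Big(\sqrt{m\ln m}+(mk\ln m)^{1/3}\Big).$$

Complementation covers $m/2<k<m$. The previous upper bound was about $3m/4$.

**Scope.** We do not claim that the colour refinement rule is most equitable when an obstruction exists. Theorem 4 concerns only $u_\infty$, and its bounds can differ by a factor of order $(\ln m)^{2/3}$.

## 3. Proof of the main theorem

View a profile as the matrix $(P_v(a))$. A pair of partitions $(V_i)$ of $V$ and $(A_j)$ of $A$ is *equitable* if, within each block $V_i\times A_j$, all rows have the same multiset of entries and all columns have the same multiset of entries.

**Lemma 5.** In time $O(N\log N)$ one can compute an equitable pair with ordered classes $(A_1,\dots,A_t)$, such that the ordered classes computed for $(\tau,\sigma)P$ are $(\sigma A_1,\dots,\sigma A_t)$.

*Proof.* A vertex colouring of a graph is *stable* if vertices of the same colour have equally many neighbours of each colour. Berkholz, Bonsma and Grohe [3] compute a stable refinement of a given colouring in time $O((\nu+e)\log\nu)$, for a graph with $\nu$ vertices and $e$ edges. Their algorithm is canonical: every isomorphism that preserves the input colours preserves the integer output colours.

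Build a graph with a vertex for each voter, each alternative, and each pair $(v,a)$ with $P_v(a)\ne0$. Join $(v,a)$ to $v$ and to $a$. Give voters colour 1 and alternatives colour 2. Give the pairs colours $3,4,\dots$ according to their grades, in increasing order. Apply the algorithm.

By stability, the output colour of $(v,a)$ determines its grade and the output colours of $v$ and $a$. Hence the colour classes of $V$ and $A$ satisfy the row and column conditions for every nonzero grade. By subtraction they satisfy them for grade $0$ too. Order the classes by colour. Canonicity gives the last assertion. ∎

These $A_j$ are the colour classes. Put $m_j=|A_j|$.

**The colour refinement rule.** Choose grades $d_1,\dots,d_t$ such that the grading equal to $d_j$ on $A_j$ lies in $\mathcal D$, and output this grading. Since $\mathcal D$ is closed under permutations, the admissible choices depend only on the sequence $(m_1,\dots,m_t)$. We make the choice by a fixed function of that sequence. The rule is defined at $P$ iff $(m_1,\dots,m_t)$ fits $\mathcal D$.

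The next lemma is a matrix form of the doubly-circulant construction of Kiefer, Schweitzer and Selman [6]. It replaces a profile that may have no symmetry by a symmetric profile with the same counts.

**Lemma 6.** Let $(V_i),(A_j)$ be equitable for $P\in\mathcal E^V$. There are $P'\in\mathcal E^V$ and permutations $\tau,\sigma$ such that:

1. the cycles of $\tau$ are the $V_i$, and the cycles of $\sigma$ are the $A_j$;
2. $(\tau,\sigma)P'=P'$;
3. within each block, every row and column has the same multiset of entries in $P'$ as in $P$.

*Proof.* Put $n_i=|V_i|$. Identify $V_i$ with $\mathbb Z/n_i$ and $A_j$ with $\mathbb Z/m_j$, and let $\tau,\sigma$ add $1$ in every class.

Fix a block and let $g=\gcd(n_i,m_j)$. Suppose grade $z$ occurs $\alpha_z$ times in each row and $\beta_z$ times in each column of the block. Then $n_i\alpha_z=m_j\beta_z$, so $m_j/g$ divides $\alpha_z$. The numbers $\alpha_zg/m_j$ are therefore nonnegative integers with sum $g$.

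Choose $\phi:\mathbb Z/g\to\mathbb Z$ taking each value $z$ exactly $\alpha_zg/m_j$ times. On this block set
$$P'_v(a)=\phi\big((a-v)\bmod g\big).$$
Grade $z$ now occurs $\alpha_z$ times in each row and $\alpha_zn_i/m_j=\beta_z$ times in each column. This proves property 3. In particular, $P'_v$ is a rearrangement of $P_v$ and so lies in $\mathcal E$. Finally $P'_{v+1}(a+1)=P'_v(a)$, which is property 2. ∎

**Proof of Theorem 1.**

*(a)⇒(b).* Suppose $\lambda$ is an obstruction, with $n=\sum_i c_i$ for coins $c_i$. Let $\sigma$ have cycle type $\lambda$. Each $\sigma^{c_i}$ fixes some ballot $x_i\in\mathcal E$. Consider the profile consisting of the ballots $\sigma^jx_i$ for all $i$ and $0\le j<c_i$. Applying $\sigma$ only reorders its ballots. An ANR rule must therefore output a decision fixed by $\sigma$, that is, constant on its cycles. Then $\lambda$ fits $\mathcal D$, a contradiction.

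*(b)⇒(c).* Given $P$, apply Lemmas 5 and 6, and let $\lambda=(m_1,\dots,m_t)$. For $v\in V_i$,
$$\sigma^{n_i}P'_v=P'_{\tau^{n_i}v}=P'_v.$$
So each $n_i$ is a coin of $\lambda$, and $n=\sum_i n_i$. Since $\lambda$ is not an obstruction, it fits $\mathcal D$, and the rule is defined at $P$.

The ordered classes of any relabelled profile are the relabelled classes of $P$. They have the same sequence of sizes and so receive the same grades. Hence the rule is ANR.

*(c)⇒(a)* is immediate.

*Running time.* For $\mathcal L_k$, list the first $k$ singleton classes. For $\mathcal M_k$, we need indices $j$ whose $m_j$ sum to $k$. Place $m_1,\dots,m_t$ at the leaves of a balanced binary tree, and compute the set of subsums below each node by fast polynomial multiplication. There are $O(\log m)$ levels, each of total degree at most $m$. Recover a solution from the root down, always taking the least feasible left summand. This takes time $m(\log m)^{O(1)}$ and depends only on the sequence of sizes. ∎

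**Proposition 7 (tie-breaking).** Let $F$ be an anonymous and neutral set-valued rule of one of these kinds:

- $F(P)$ depends only on the multiset of grades that each alternative receives. Examples are positional scoring rules, approval voting, Bucklin and majority judgment.
- $\mathcal D=\mathcal M_1$, higher grades are better, and $F(P)$ is the set of Pareto-optimal alternatives.

If $F$ has an ANR refinement, then the following rule is one. Among the members of $F(P)$ that are constant on colour classes, choose the one with lexicographically largest $(d_1,\dots,d_t)$.

*Proof.* By Lemma 5 the rule is ANR provided such a member always exists. Let $f$ be an ANR refinement, and take $P'$ from Lemma 6. Then $d=f(P')\in F(P')$ is fixed by $\sigma$, so it is constant on the colour classes of $P$. It remains to show $d\in F(P)$.

In the first case $F(P')=F(P)$ by property 3. In the second case $d$ is a singleton class $\{a\}$. All voters in $V_i$ give $a$ the same grade, and this grade agrees in $P$ and $P'$. Whether $b$ dominates $a$ thus depends only on the multisets of grades that $b$ receives from the classes $V_i$. These also agree in $P$ and $P'$. ∎

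## 4. Approval ballots: proof of Theorem 2

As observed in [8], $(\ell,m-\ell)$ has coin $1$. It fits $\mathcal M_k$ only if $\ell\in\{k,m-k\}$. It fits $\mathcal L_k$ with $k\ge2$ only if $m=2$ and $\ell=1$, and then $\mathcal L_2$ can be identified with $\mathcal M_1$.

By complementation, it remains to treat $\mathcal E=\mathcal D=\mathcal M_k$ with $k\le h:=m-k$. For $n=1$, returning the ballot is an ANR rule. Assume $n\ge2$. Say that $\lambda$ *avoids* $k$ if it has no subsum $k$.

**Small cases.** For $m\le6$ and $(m,k)\ne(5,1)$, the table lists all partitions avoiding $k$. The coins of each partition are exactly the multiples of the number after the colon.

| $(m,k)$ | $\binom mk$ | Partitions and coins |
|---|---|---|
| (2,1) | 2 | (2): 2 |
| (3,1) | 3 | (3): 3 |
| (4,1) | 4 | (4): 4; (2,2): 2 |
| (4,2) | 6 | (4): 2; (3,1): 3 |
| (5,2) | 10 | (5): 5; (4,1): 2 |
| (6,1) | 6 | (6): 6; (4,2): 2; (2,2,2): 2; (3,3): 3 |
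| (6,2) | 15 | (6): 3; (3,3): 3; (5,1): 5 |
| (6,3) | 20 | (6): 2; (4,2): 2; (4,1,1): 2; (2,2,2): 2; (5,1): 5 |

In each row, an obstruction exists iff $\gcd(n,\binom mk)>1$.

In all other cases we must find an obstruction for each $n\ge2$. A single partition that avoids $k$ and has coins $2$ and $3$ suffices.

**The cases $k\le3$.** Such partitions are:

- $(3,2,m-5)$ for $k=1$, when $m=5$ or $m\ge7$;
- $(4,3,m-7)$ for $k=2$, when $m\ge7$ and $m\ne9$;
- $(6,1,m-7)$ for $k=3$, when $m\ge7$ and $m\ne9,10$.

**The cases $k\ge4$.** Let $\mu$ be a partition of $s$, and let $e$ be a subsum of $\mu^2$ and of $\mu^3$ but not of $\mu$. If $k\ge e$ and $h\ge s-e$, then
$$\lambda=(\mu,\;k-e,\;h-s+e)$$
is a partition of $m$ with coins $2$ and $3$.

The subsums of $\mu$ are symmetric under $x\mapsto s-x$. A subsum $k$ of $\lambda$ uses neither added part, both, only the first, or only the second. These cases respectively force $k$, $h$, $e$ or $h-k+e$ to be a subsum of $\mu$. Therefore $\lambda$ avoids $k$ for:

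- $\mu=(3,2)$ and $e=4$, when $k\ge4$, $5\notin\{k,h\}$ and $h-k\ne1$;
- $\mu=(4,3)$ and $e=5$, when $k\ge5$, $7\notin\{k,h\}$ and $h-k\ne2$.

This leaves $(k,h)=(4,5),(5,7),(6,7),(7,8)$, along with $(2,7),(3,6),(3,7)$ from the cases $k\le3$.

**The seven remaining pairs.** For $(4,5)$ use $(6,1,1,1)$, and for $(7,8)$ use $(12,2,1)$. Both avoid $k$ and have coins $2$ and $3$. For the other five, use the following partitions avoiding $k$. They suffice because every $n\ge2$ except $3$ is a sum of twos and fives.

| $(k,h)$ | Coins 2 and 5 | Coin 3 |
|---|---|---|
| (2,7) | (5,4) | (3,3,3) |
| (3,6) | (5,2,2) | (9) |
| (3,7) | (5,4,1) | (9,1) |
| (5,7) | (10,1,1) | (3,3,3,3) |
| (6,7) | (5,4,4) | (9,4) |

This proves Theorem 2. ∎

## 5. Rankings: proof of Theorem 3

From now on $\mathcal E=\mathcal L_{m-u}$. Call a partition *$u$-spread* if, for every prime $p$, its parts divisible by $p$ sum to at most $u$.

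**Lemma 8.** If some $u$-spread partition of $m$ does not fit $\mathcal D$, then at-large impossibility holds. Otherwise an ANR rule exists for every $n$ coprime to $m!$.

*Proof.* Let $\lambda$ be $u$-spread. For each $p$, the least common multiple of the parts not divisible by $p$ is a coin by (1), and it is not divisible by $p$. So the coins have greatest common divisor $1$, and every large $n$ is a sum of coins.

Conversely, let $\lambda$ be an obstruction for some $n$ coprime to $m!$. Each $p\le m$ fails to divide some coin $c$. Parts divisible by $p$ do not divide $c$, so they sum to at most $u$. Thus $\lambda$ is $u$-spread. ∎

For a set $S$ of primes at most $u$, put $B(S,u)=\sum_{p\in S}p\lfloor u/p\rfloor$. Let $\Sigma(S,u)$ be the set of subsums of the multiset containing $\lfloor u/p\rfloor$ copies of each $p\in S$.

**Lemma 9.** If $u\ge6$ and $2,3\in S$, then
$$\Sigma(S,u)=\{0,\dots,B(S,u)\}\setminus\{1,\,B(S,u)-1\}.$$

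*Proof.* The multiset $\{2,2,2,3,3\}$ has total $12$ and has all of $2,\dots,10$ as subsums. If a multiset of total $T$ has all of $2,\dots,T-2$ as subsums, this property survives adjoining any positive integer at most $T-3$.

Adjoin the remaining twos and threes. The total is then at least $2u-3\ge u+3$, so all other elements can be adjoined. Neither $1$ nor the total minus $1$ is a subsum. ∎

For $\mathcal D=\mathcal L_k$ we may restrict to partitions whose parts are ones and primes. Indeed, splitting a part $x$ into $x/p$ parts equal to $p$, for some $p\mid x$, preserves the number of ones, every coin, and $u$-spreadness.

### Proof of (a)

Let $\Sigma_u=\Sigma(S,u)$, where $S$ consists of all primes at most $u$. By Lemma 8, at-large impossibility holds iff $m-j\in\Sigma_u$ for some $0\le j<k$. Lemma 9 gives $\Sigma_u$ for $u\ge6$. The other cases are
$$\Sigma_0=\Sigma_1=\{0\},\qquad\Sigma_2=\{0,2\},\qquad\Sigma_3=\{0,2,3,5\},$$
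$$\Sigma_4=\{0,2,3,4,5,7\},\qquad\Sigma_5=\{0,\dots,12\}\setminus\{1,6,11\}.$$
This proves the criterion for $k=1$. Also $\max\Sigma_u=B(u)$, and no two consecutive integers in $[0,B(u)]$ are missing from $\Sigma_u$. This proves the criterion for $k\ge2$.

The asymptotics of $B$ are classical (see [1]). Write $B(u)=\sum_{j\ge1}\sum_{p\le u/j}p$. By the prime number theorem, the inner sum is $(1+o(1))u^2/(2j^2\ln u)$, uniformly for $j\le\ln^2u$. The remaining $j$ contribute $O(u^2/\ln^2u)$. Thus $B(u)\sim\pi^2u^2/(12\ln u)$, and inverting gives the formula for $u_\infty$. ∎

### Proof of (b)

**Lower bound.** Take an obstruction for $u=u^*(n)$ whose parts are ones and primes. Write $n=\sum_i c_i$ as a sum of coins, and let $g=\gcd_i c_i$, a divisor of $n$. Let $r$ be the sum of the prime parts not dividing $g$. Then $r\ge r_g$.

Each $p\nmid g$ fails to divide some $c_i$. By (1), the parts equal to $p$ therefore sum to at most $p\lfloor u/p\rfloor$. Those primes $p\nmid g$ that divide $c_1$ also divide $c_1/g\le n/g$, so there are at most $w(n/g)$ of them. The parts not dividing $c_1$ sum to at most $u$. Hence
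$$r_g\le r\le u+B_{w(n/g)}(u),$$
which gives $U\le u^*(n)$.

**Preparations for the upper bound.** For $g\mid n$, fix a partition $\mu$ of $m-r_g$ as in the definition of $r_g$. Adjoining the single part $r_g$ gives a partition with fewer than $k$ ones, for which $g$ is a coin when $u=r_g$. So
$$u^*(n)\le r_g.\tag{2}$$

If $p\mid n$, then
$$U\le r_n\le p+1.\tag{3}$$
The first inequality comes from taking $g=n$. For the second, take $r=m$ if $m\le p+1$, and otherwise take $r\in[2,p+1]$ congruent to $m$ modulo $p$.

Next let $u\ge6$, let $S$ be a set of primes at most $u$ containing $2$ and $3$, and put $Q=\prod_{p\in S}p$. We claim that
$$r_g+2\le B(S,u)\quad\text{and}\quad|S|Q\le n/g\qquad\Longrightarrow\qquad u^*(n)\le u.\tag{4}$$

We may assume $u\le m$. By Lemma 9, $r_g$ has a partition using each $p\in S$ at most $\lfloor u/p\rfloor$ times. Adjoin it to $\mu$. By (1), $gQ/p$ is a coin for each $p\in S$.

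Choose $0\le y_p<p$ with $y_pQ/p\equiv n/g\pmod p$. Then $n/g-\sum_{p\in S}y_pQ/p$ is a nonnegative multiple of $Q$, and hence of $Q/2$. So $n$ is a sum of coins, proving (4).

**Upper bound.** Fix $0<\varepsilon\le1$. Let $g$ witness the definition of $U$ and put $t=w(n/g)$, so that $r_g\le U+B_t(U)$.

If $U$ is below a constant depending on $\varepsilon$, then (2) gives $u^*(n)\le U+B(U)\le C_\varepsilon$. If $g=n$, then $t=0$ and (2) gives $u^*(n)\le U$.

Otherwise, (3) applied to a prime factor of $n/g$ shows that $n/g\ge U-1$. Thus $t\to\infty$ as $U\to\infty$, uniformly in $m,n,k$. All $o(1)$ terms below refer to $U\to\infty$. Put $u=\lfloor(1+\varepsilon)U\rfloor$. It suffices to find $S$ satisfying the hypotheses of (4).

*Case 1: $t\le U/\ln^2U$.* Take $S=\{p_1,\dots,p_{t-1}\}$. Then $|S|Q\le p_tQ\le n/g$. Since $p_t=o(U)$,
$$B(S,u)\ge(t-1)(u-p_t)=(1+\varepsilon-o(1))tU\ge(t+1)U+2\ge r_g+2.$$

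*Case 2: $t>U/\ln^2U$.* Let $s\le t$ be the number of primes contributing to $B_t(U)$. Then $s\to\infty$, and each of them contributes between $U/2$ and $U$. In particular,
$$r_g+2\le(1+o(1))B_t(U).$$

Discard the $\lceil\varepsilon s/20\rceil$ smallest of these primes. This loses at most a fraction $\varepsilon/10+o(1)$ of $B_t(U)$. Replace each remaining prime $p=p_i$ by $p'=p_{\lceil(1+\varepsilon/2)i\rceil}$. This map is injective. Since $i>\varepsilon s/20$, the prime number theorem gives
$$1+\varepsilon/3\le p'/p\le1+\varepsilon$$
for large $U$. Hence $p'\lfloor U/p\rfloor\le u$, and so
$$p'\lfloor u/p'\rfloor\ge p'\lfloor U/p\rfloor\ge(1+\varepsilon/3)\,p\lfloor U/p\rfloor.$$

Let $S$ consist of $2$, $3$ and the primes $p'$. Since $(1+\varepsilon/3)(1-\varepsilon/10)\ge1+\varepsilon/5$,
$$B(S,u)\ge(1+\varepsilon/5-o(1))B_t(U)\ge r_g+2.$$
Finally, $|S|\le(1-\varepsilon/20)t+2$ and $\ln u\le(1+o(1))\ln t$. Therefore
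$$\ln(|S|Q)\le(|S|+1)\ln u\le(1-\varepsilon/20+o(1))\,t\ln t\le\ln t!\le\ln(n/g).$$
So (4) applies in both cases. ∎

### Proof of (c)

The prime number theorem gives $w(x)\sim\ln x/\ln\ln x$. By (b), it suffices to estimate $\max_{n\ge2}U$.

For a prime $n\in(m,2m]$ we have $r_1=r_n=m$. Since $B_t(u)\le tu$, it follows that $U\ge m/(1+w(2m))$.

Conversely, if $2\le n\le m/\ln m$, then $U\le n+1$ by (3). If $n>m/\ln m$, take $g=1$ and $t=w(m/\ln m)$. Since $B_{w(n)}(u)\ge t(u-p_t)$,
$$U\le m/t+p_t+1=(1+o(1))\frac{m\ln\ln m}{\ln m}.\qquad∎$$

## 6. Committees: proof of Theorem 4

By Lemma 8, $u_\infty$ is the least $u$ for which some $u$-spread partition of $m$ avoids $k$.

### Upper bound

Put $X=2\big(\sqrt{m\ln m}+(mk\ln m)^{1/3}\big)$ and $T=m/X$. Let $q_1<\dots<q_J$ be the primes in $(X,2X]$.

For $1\le i\le J-T$, let $R_i=\{q_i,\dots,q_{i+t_i-1}\}$ be the longest run starting at $q_i$ whose sum is at most $m$. Then $t_i\le T$, so $q_{i+t_i}$ exists, and the remainder $m-\sum R_i$ is less than $2X$.

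The run and its remainder form a $4X$-spread partition of $m$. If this partition has subsum $k$, then $R_i$ has subsum $k$ or $m-k$: take whichever side does not contain the remainder. We count the indices $i$ for which this happens.

Fix $z\in\{k,m-k\}$ and $j\ge1$. Write $W(i)=q_i+\dots+q_{i+j-1}$, which is strictly increasing in $i$. Suppose $i$ is the least index for which $z$ is a sum of $j$ members of $R_i$. Any such index $i'$ satisfies
$$W(i')\le z\le W(i+t_i-j).$$
So there are at most $t_i-j+1$ such indices.

- For $z=k$, we have $j\le k/X$ and $t_i-j+1\le T$. This excludes at most $Tk/X$ indices in total.
- For $z=m-k$, we have $j\le T$. The omitted members of $R_i$ sum to at most $k$, so $t_i-j\le k/X$. This excludes at most $T(k/X+1)$ indices in total.

Some index survives if $J>2mk/X^2+2m/X+1$. By the choice of $X$, the right side is at most $\tfrac34X/\ln m+1$. On the other hand $J\sim X/\ln X$, and $X<m$ for large $m$. Hence $u_\infty\le4X$.

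### Lower bound

A partition avoiding $k$ has fewer than $k$ ones, so it does not fit $\mathcal L_k$. Theorem 3(a), with $M>m/2$, gives $u_\infty=\Omega(\sqrt{m\ln m})$.

For the other term we use the structure theorem of Bringmann and Wellnitz [4, Theorem 4.2], specialized to sets.

> There is an absolute constant $K\ge1$ with the following property. Let $Y\subseteq\{1,\dots,u\}$ have $t\ge1$ elements and sum $s$. Suppose $t^2\ge Ku\ln(2t)$, and for every integer $d>1$, more than $Ks/t^2$ elements of $Y$ are not divisible by $d$. Then every integer in $[\theta,s-\theta]$ is a subsum of $Y$, where $\theta=Kus/t^2$.

Let $\lambda$ be a $u$-spread partition of $m$ avoiding $k$. Suppose $u^3\le\eta mk/\ln m$, where $\eta>0$ is a constant that is sufficiently small in terms of $K$. We derive a contradiction.

The parts greater than $1$ sum to more than $m/2$, and the copies of any one such value sum to at most $u$. Let $Y$ be the set of these distinct values. Then $Y\subseteq\{2,\dots,u\}$ and $m/(2u)\le t\le m/2$. Consequently
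$$\frac{t^2}{u}\ge\frac{m^2}{4u^3}\ge\frac{\ln m}{2\eta},\qquad\theta\le\frac{Ku^2}{t}\le\frac{2Ku^3}{m}<\frac k2.\tag{5}$$
The first estimate gives the density hypothesis.

For any $d>1$, the parts divisible by $d$ sum to at most $u$. So at least $m/(2u)-1\ge m/(4u)$ elements of $Y$ are not divisible by $d$. By (5), this exceeds $\theta/u=Ks/t^2$.

Thus every integer in $[\theta,s-\theta]$ is a subsum of $Y$. The first estimate in (5) also gives $\theta\le s/4$ and $s/2\ge t^2/4\ge u$, so this interval contains at least $u$ consecutive integers.

Adjoin the remaining parts of $\lambda$ one at a time. Each is at most $u$, so each extends the interval of subsums without creating a gap. Hence every integer in $[\theta,m-\theta]$ is a subsum of $\lambda$. This interval contains $k$, a contradiction.

Therefore $u_\infty>(\eta mk/\ln m)^{1/3}$. Together with the first lower bound, this proves Theorem 4. ∎
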